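\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\tq}{\tilde q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}

\title{\bf The framing operator and the positivity problem\\ for the refined colored Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the conjecture of Gukov, Iqbal, Koz\c{c}az and Vafa (GIKV) on the refined invariants of the colored Hopf link. Its vanishing and integrality statements hold for all colors. The $\mathfrak{sl}(N)$ specialization has non-negative coefficients exactly when the two colors have at most two columns in total, columns of height $N$ being ignored. For nontrivial colors the homological statement therefore holds only when both are antisymmetric. We also show that the amendments suggested by Awata and Kanno fail, and that no unitriangular deformation of the Schur colors with the correct unrefined limit restores positivity.
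\end{abstract}

\section{Introduction and notation}

By large $N$ duality, the quantum invariants of the colored Hopf link are open topological string amplitudes on the resolved conifold \cite{OV}. Gukov, Iqbal, Koz\c{c}az and Vafa \cite{GIKV} computed these amplitudes with the refined topological vertex \cite{IKV} and obtained a function $Z_{\lambda,\mu}(Q;q,t)$ of the two colors $\lambda,\mu$. They conjectured that its value at $Q=t^N$ vanishes for small $N$, is a polynomial with integer coefficients, and for large $N$ is the Poincar\'e polynomial of the colored $\mathfrak{sl}(N)$ link homology. The last statement requires all the coefficients to have the same sign.

Awata and Kanno \cite[Theorem 4.2]{AK} proved that $Z_{\lambda,\mu}$ is a polynomial in $Q$. They obtained the vanishing when $\mu=1^s$ or $|\lambda|+|\mu|\le7$, and the integrality when $\mu=1^s$ and either $\lambda=1^r$ or $|\lambda|\le7$. They also found negative coefficients in small examples. As a remedy they suggested replacing the Schur functions by $q$-Whittaker functions, and verified positivity for $|\lambda|+|\mu|\le5$. Iqbal and Koz\c{c}az \cite{IK} later showed that Macdonald colors give the $S$-matrix of refined Chern--Simons theory \cite{AS}, whose entries are in general rational functions. Symmetric and composite colors were studied in \cite{GS,MM}. For antisymmetric colors the homology was constructed in \cite{Wu,Yo}, and Wang \cite{Wa} determined it for the Hopf link; see also \cite{Wed}.

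In this paper the colors are arbitrary, and we prove the following.
\begin{description}
\item[(i)] $Z_{\lambda,\mu}(t^N)$ vanishes exactly for $N<\max\{\ell(\lambda),\ell(\mu)\}$, and it always has integer coefficients. Conjectures 3.4 and 4.9 of \cite{AK} follow as well.
\item[(ii)] When it does not vanish, its coefficients have one sign if and only if
\[(\lambda_1-\lambda_N)+(\mu_1-\mu_N)\le2 .\]
For nonempty colors, the homological statement is thus true if and only if both are antisymmetric.
\item[(iii)] Both amendments of \cite{AK} fail for $(\lambda,\mu)=((2,1,1),(1,1))$ and $N=4$. No other polynomial choice of the $q$-Whittaker parameter works either.
\item[(iv)] No unitriangular deformation of the Schur functions that is trivial at $q=t$ gives positivity for all large $N$.
\end{description}

Our main tool is the framing operator $\cT$, which is diagonal on the Macdonald polynomials. Up to a plethystic substitution it is the operator $\nabla$ of Bergeron and Garsia \cite{BG}. It conjugates the elementary symmetric polynomials into explicit difference operators, a known consequence of Cherednik's $SL_2(\bZ)$ action \cite{Ch,GN,DK}. Statement (i) follows quickly from this fact, although we have not found it in the literature. The main new points are (ii)--(iv). For (ii) we expand at $q=\infty$ around the Hall--Littlewood polynomials and locate a coefficient equal to $-1$. We also explain which positivity survives: by theorems of Haiman \cite{H1,H2}, the unspecialized invariant is a triply graded Poincar\'e series in which $Q$ carries a sign.

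Section 2 introduces $\cT$. Section 3 recalls the GIKV conjecture and proves the main theorem, and section 4 treats the amendments. Appendix A lists the facts on symmetric functions that we quote. Appendix B contains the proof of (iv).

\medskip\noindent{\bf Notations.}
For a partition $\nu$, we write $\nu^\vee$ for the conjugate, $\ell(\nu)$ for the length, and $n(\nu)=\sum_i(i-1)\nu_i$. The empty partition is $\bullet$, and $\le$ is the dominance order. A box $(i,j)\in\nu$ has arm $a=\nu_i-j$ and leg $l=\nu^\vee_j-i$. The Macdonald, Schur, elementary and power sum symmetric functions are $P_\nu=P_\nu(x;q,t)$, $s_\nu$, $e_r$ and $p_r$. The specializations $q^\eta t^\rho$ and $t^{-\rho}$ are given by
\[
p_m(q^\eta t^\rho)=\sum_i(q^{m\eta_i}-1)t^{m(\frac12-i)}+\frac1{t^{m/2}-t^{-m/2}},
\qquad p_m(t^{-\rho})=-p_m(t^\rho).
\]
Throughout, $\tau:=t^{-1}$ and $[m]:=(1-\tau^m)/(1-\tau)$, and $\qb mk$ is the Gaussian binomial in $\tau$. A subscript $t$ means that $\tau$ is replaced by $t$. For $\ell(\nu)\le N$ we put
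\[
\xi_\nu:=(q^{\nu_1},q^{\nu_2}\tau,\dots,q^{\nu_N}\tau^{N-1}),\qquad \xi:=\xi_\bullet .
\]
A function is called {\it non-negative} if it is a Laurent polynomial with non-negative integer coefficients.

\section{Framing operator for the Macdonald polynomials}

\subsection{The refined amplitude}

For a symmetric function $f$ with coefficients in $\bQ(q,t)$, let
\[
\mathcal Z_f:=\sum_\eta f(q^\eta t^\rho)\prod_{\square\in\eta}
\frac{Q}{(1-q^{a+1}t^{l})(1-q^{-a}t^{-l-1})},
\qquad Z_f(Q):=\mathcal Z_f/\mathcal Z_1 .
\]
The GIKV invariant is $Z_{\lambda,\mu}:=Z_{s_\lambda s_\mu}$. It is denoted $Z^{\rm inst}_{\lambda,\mu}$ in \cite{AK}. We define a linear operator $\cT$ and linear functionals $L_N$ by
\[
\cT P_\nu:=T_\nu P_\nu,\qquad T_\nu:=q^{n(\nu^\vee)}\tau^{n(\nu)},\qquad
L_N(f):=(\cT f)(\xi).
\]
The kernel of the restriction to $N$ variables is spanned by the $P_\nu$ with $\ell(\nu)>N$. Hence $\cT$ acts on symmetric polynomials in $N$ variables, and $L_N(f)$ depends only on the restriction of $f$.

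The following is a reformulation of \cite[Proposition 4.7]{AK} with $s=0$.

\begin{proposition}\label{p:Z}
For $|\nu|=d$,
\begin{equation}\label{e:ZP}
t^{d/2}Z_{P_\nu}(Q)=\tau^{n(\nu)}\prod_{(i,j)\in\nu}
\frac{1-Qq^{j-1}\tau^{i-1}}{1-q^{-a}\tau^{l+1}} .
\end{equation}
For every homogeneous $f$ of degree $d$ and every $N\ge0$,
\begin{equation}\label{e:ZL}
(-1)^dZ_f(t^N)=t^{d(N-\frac12)}L_N(f).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:ev1}, the weight of $\eta$ in $\mathcal Z_f$ is
$Q^{|\eta|}P_\eta(t^\rho)P_\eta(t^{-\rho})/\langle P_\eta,P_\eta\rangle_{q,t}$.
The symmetry \eqref{e:sym} and the Cauchy formula \eqref{e:cauchy} give
\[
Z_{P_\nu}=P_\nu(t^\rho)\,\frac{\Pi(Qq^\nu t^\rho,t^{-\rho})}{\Pi(Qt^\rho,t^{-\rho})}
=P_\nu(t^\rho)\prod_{(i,j)\in\nu}(1-Qq^{j-1}\tau^{i-1}).
\]
Now \eqref{e:ev1} with $u=0$ yields \eqref{e:ZP}. With $u=\tau^N$ it yields \eqref{e:ZL} for $f=P_\nu$, and the general case follows by linearity.
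\end{proof}

\subsection{Realization by difference operators}

For $I\subset\{1,\dots,N\}$, let $T_{q,I}$ be the operator that multiplies the variables $x_i$, $i\in I$, by $q$. Put
\begin{equation}\label{e:K}
A_I(x):=\tau^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{x_i-\tau x_j}{x_i-x_j},
\qquad
K_r:=\sum_{|I|=r}\Big(\prod_{i\in I}x_i\Big)A_I(x)\,T_{q,I}.
\end{equation}
Thus $K_0=1$, and $K_r=0$ for $r<0$ or $r>N$. Up to normalization, these are among the generalized Macdonald operators of \cite{DK}. We derive the following known identity in our conventions.

\begin{proposition}\label{p:K}
For every symmetric polynomial $f$ in $N$ variables, $\cT(e_rf)=K_r\cT f$.
\end{proposition}

\begin{proof}
Let $\ell(\nu)\le N$. We compute $L_N(P_\nu e_rf)$ in two ways. We can apply the Cherednik--Macdonald--Mehta identity \eqref{e:cmm} directly, or first expand $e_rP_\nu$ by the Pieri rule \eqref{e:pieri}. This gives
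\[
T_\nu\,\big(\cT(e_rf)\big)(\xi_\nu)=\sum_{|I|=r}A_I(\xi_\nu)\,T_{\nu+I}\,(\cT f)(\xi_{\nu+I}).
\]
Since $T_{\nu+I}/T_\nu=\prod_{i\in I}q^{\nu_i}\tau^{i-1}$, the right side is $T_\nu(K_r\cT f)(\xi_\nu)$. The points $\xi_\nu$ are Zariski dense, so the claim follows.
\end{proof}

\begin{corollary}\label{c:int}
In degree $d$, the matrix of $\cT$ in the Schur basis has entries in $\bZ[q,\tau]$, of degree at most $\binom d2$ in each variable. At $q=\tau=1$ it is the identity matrix.
\end{corollary}

\begin{proof}
Take $N\ge d$, and let $g$ be a symmetric polynomial over $\bZ[q,\tau]$. The product of $K_rg$ with the Vandermonde determinant is an alternating polynomial over $\bZ[q,\tau]$. Hence $K_rg$ is a symmetric polynomial over the same ring. We have $\cT(e_{r_1}\cdots e_{r_k})=K_{r_1}\cdots K_{r_k}1$, and the products of the $e_r$ form an integral basis. This proves the integrality. At $q=\tau=1$, the operator $K_r$ is multiplication by $e_r$.

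The transition matrices between $s_\nu$ and $P_\nu$ are regular at $q=\infty$ and at $\tau=\infty$. Each $T_\nu$ has degree at most $\binom d2$ in each variable, which gives the degree bound.
\end{proof}

The bound is attained by the diagonal entries at $(d)$ and $(1^d)$. This proves Conjecture 4.9 of \cite{AK}.

\section{Resolution of the GIKV conjecture}

\subsection{GIKV conjecture}

The homological variables $(\bq,\bt)$ of \cite{GIKV} are related to ours by
\begin{equation}\label{e:vars}
\tau=\bq^2,\qquad q=(\bq\bt)^{-2}.
\end{equation}
We use the formulation of \cite[Conjecture 4.1]{AK}, with $d:=|\lambda|+|\mu|$.

\begin{conjecture}[GIKV]\label{c:GIKV}\
\begin{enumerate}
\item[\rm(1)] $Z_{\lambda,\mu}(Q)$ is a polynomial in $Q$.
\item[\rm(2)] $Z_{\lambda,\mu}(t^N)=0$ for small $N\ge0$.
\item[\rm(3)] Up to a power of $t^{1/2}$, $Z_{\lambda,\mu}(t^N)$ belongs to $\bZ[q,t]$.
\item[\rm(4)] For large $N$, up to a signed monomial, $Z_{\lambda,\mu}(t^N)$ is the Poincar\'e polynomial of the $\mathfrak{sl}(N)$ homology of the Hopf link colored by $\lambda$ and $\mu$.
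\end{enumerate}
\end{conjecture}

Part (1) was proved in \cite{AK} and is visible in \eqref{e:ZP}. Our main theorem decides the other parts.

\begin{theorem}\label{t:main}
Let $\lambda,\mu$ be arbitrary partitions, $\ell:=\max\{\ell(\lambda),\ell(\mu)\}$, and $N\ge0$.
\begin{enumerate}
\item[\rm(i)] $Z_{\lambda,\mu}(t^N)=0$ if and only if $N<\ell$ (proposition \ref{p:int}).
\item[\rm(ii)] $(-1)^dt^{-d/2}Z_{\lambda,\mu}(t^N)\in\bZ[q,t]$ (proposition \ref{p:int}).
\item[\rm(iii)] Let $N\ge\max\{\ell,1\}$. The polynomial in {\rm(ii)} is non-negative if
\[(\lambda_1-\lambda_N)+(\mu_1-\mu_N)\le2 .\]
Otherwise it has both a positive and a negative coefficient (propositions \ref{p:pos} and \ref{p:neg}).
\item[\rm(iv)] Let $\lambda,\mu\ne\bullet$. Then {\rm(4)} holds if and only if $\lambda=1^r$ and $\mu=1^s$. In every other case it fails for each $N>\ell$, whichever bigraded homology theory is used (subsection \ref{s:hom}).
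\end{enumerate}
\end{theorem}

The ``if'' half of (iv) amounts to comparing a formula of \cite{AK} with the computation of \cite{Wa}. By \eqref{e:ZL}, we may work with $L_N(s_\lambda s_\mu)$ throughout.

\subsection{Vanishing and integrality}

\begin{proposition}\label{p:int}
We have the closed formula
\begin{equation}\label{e:closed}
L_N(s_\lambda s_\mu)=\Big(\det\big(K_{\lambda^\vee_i-i+j}\big)\det\big(K_{\mu^\vee_i-i+j}\big)\cdot1\Big)(\xi).
\end{equation}
It vanishes exactly for $N<\ell$, and $t^{d(N-1)}L_N(s_\lambda s_\mu)\in\bZ[q,t]$.
\end{proposition}

\begin{proof}
By proposition \ref{p:K}, the $K_r$ commute on symmetric polynomials, and \eqref{e:closed} is the dual Jacobi--Trudi formula. If $N<\ell$, then $s_\lambda s_\mu$ restricts to zero in $N$ variables. If $N\ge\ell$, the value at $q=\tau=1$ is $s_\lambda(1^N)s_\mu(1^N)>0$.

Corollary \ref{c:int} gives $L_N(s_\lambda s_\mu)\in\bZ[q,\tau]$. For $|\nu|=d$, formula \eqref{e:ev2} shows that
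\[t^{d(N-1)}L_N(P_\nu)=q^{n(\nu^\vee)}t^{-n(\nu)}P_\nu(1,t,\dots,t^{N-1})\]
is regular at $t=0$. So are the coefficients of $s_\lambda s_\mu$ in the basis $P_\nu$. Hence no negative power of $t$ occurs in $t^{d(N-1)}L_N(s_\lambda s_\mu)$.
\end{proof}

In the same way, $Z_{e_{\lambda_1}e_{\lambda_2}\cdots}(t^N)=0$ for $N<\lambda_1$. This is Conjecture 3.4 of \cite{AK}, since the operator $H^r$ there has the eigenvalues $e_r(q^\eta t^\rho)$.

\subsection{The case of at most two columns}

\begin{proposition}\label{p:pos}
If $N\ge\max\{\ell,1\}$ and $(\lambda_1-\lambda_N)+(\mu_1-\mu_N)\le2$, then $L_N(s_\lambda s_\mu)$ is non-negative.
\end{proposition}

\begin{proof}
Proposition \ref{p:K} with $r=N$ gives $L_N(e_Nf)=q^{\deg f}\tau^{N(N-1)}L_N(f)$. We may therefore remove the columns of height $N$ and assume $\lambda_1+\mu_1\le2$. Then $s_\lambda s_\mu$ is either $e_re_s$ with $r,s\ge0$, or a Schur function with two columns.

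In the first case, \eqref{e:cmm} gives
$L_N(e_re_s)=\tau^{\binom r2+\binom s2}e_s(\xi)\,e_r(\xi_{(1^s)})$,
as in \cite[Proposition 4.6]{AK}. We sort the terms of the last factor by their power of $q$, using $e_k(1,\dots,\tau^{m-1})=\tau^{\binom k2}\qb mk$. With $d=r+s$, this gives
\begin{equation}\label{e:rs}
L_N(e_re_s)=\tau^{\binom r2+\binom s2}\sum_{k=0}^{\min(r,s)}q^k\,\Theta_k\qb{d-2k}{s-k},
\qquad
\Theta_k:=\tau^{\binom k2+\binom{d-k}2}\qb N{d-k}\qb{d-k}k ,
\end{equation}
which is non-negative.

In the second case the function is $e_re_s-e_{r+1}e_{s-1}$ with $N>r\ge s\ge1$. The factor $\Theta_k$ is the same for both terms, so its image under $L_N$ is
\[
\tau^{\binom r2+\binom s2}\sum_{k=0}^sq^k\,\Theta_k
\left(\qb{d-2k}{s-k}-\tau^{r-s+1}\qb{d-2k}{s-k-1}\right).
\]
Put $m=d-2k$ and $j=s-k$, so that $r-s=m-2j$. The bracket equals
$\qb mj\,[m-2j+1]/[m-j+1]$.
By the $q$-hook formula, this is $\tau^{-j}$ times the major index generating function of the standard tableaux of shape $(m-j,j)$. It is therefore non-negative.
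\end{proof}

\subsection{The case of three or more columns}

For $\ell(\nu)\le N$, let $\delta(\nu)$ be the number of pairs $1\le i<j\le N$ with $\nu_i>\nu_j$.

\begin{proposition}\label{p:neg}
Let $N\ge\max\{\ell,1\}$ and $\kappa:=\lambda+\mu$, and suppose $\kappa_1-\kappa_N\ge3$. Then the coefficient of
\[q^{\,n(\kappa^\vee)-1}\,\tau^{\,2n(\kappa)+\delta(\kappa)+N}\]
in $L_N(s_\lambda s_\mu)$ is $-1$.
\end{proposition}

\begin{proof}
We expand in powers of $q^{-1}$, with coefficients in $\bQ(\tau)$. Write
\[s_\lambda s_\mu=P_\kappa+\sum_{\nu<\kappa}c_\nu(q,\tau)P_\nu .\]
At $q=\infty$, the $P_\nu$ become the Hall--Littlewood functions with parameter $\tau$. So $c_\nu$ is regular there, and $c_\nu(\infty,\tau)$ is an integer combination of Kostka--Foulkes polynomials $K_{\sigma\nu}(\tau)$ with $\sigma\le\kappa$. Since $\deg K_{\sigma\nu}\le n(\nu)-n(\sigma)$ and $n(\sigma)\ge n(\kappa)$,
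\begin{equation}\label{e:degc}
\deg_\tau c_\nu(\infty,\tau)\le n(\nu)-n(\kappa).
\end{equation}
Only partitions with $\ell(\nu)\le N$ contribute to $L_N$. For these, \eqref{e:ev2} gives
\[
L_N(P_\nu)=q^{n(\nu^\vee)}\tau^{2n(\nu)}M_\nu
\Big(1+q^{-1}(1-\tau)\sum_{\nu_i-\nu_j\ge2}\tau^{j-i}+O(q^{-2})\Big),
\quad
M_\nu:=\prod_{\nu_i>\nu_j}\frac{1-\tau^{j-i+1}}{1-\tau^{j-i}},
\]
where $1\le i<j\le N$. The leading term of $M_\nu$ at $\tau=\infty$ is $\tau^{\delta(\nu)}$.

The function $n(\nu^\vee)$ is strictly increasing for the dominance order. Hence the coefficient of $q^{n(\kappa^\vee)-1}$ in $L_N(s_\lambda s_\mu)$ is
\begin{equation}\label{e:second}
\tau^{2n(\kappa)}M_\kappa\,(1-\tau)\sum_{\kappa_i-\kappa_j\ge2}\tau^{j-i}
\;+\sum_{\substack{\nu<\kappa,\ \ell(\nu)\le N\\ n(\nu^\vee)=n(\kappa^\vee)-1}}
c_\nu(\infty,\tau)\,\tau^{2n(\nu)}M_\nu .
\end{equation}
In the first sum, the pair $(1,N)$ is the only one with $j-i=N-1$. The first part of \eqref{e:second} thus has leading term $-\tau^{2n(\kappa)+\delta(\kappa)+N}$. It remains to show that every term of the second sum has smaller degree.

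A partition $\nu$ in that sum is covered by $\kappa$. It is therefore obtained by moving one box from a row $i$ to a row $j>i$. This lowers $n(\kappa^\vee)$ by $\kappa_i-\kappa_j-1$, so $\kappa_i=m+2$ and $\kappa_j=m$ for some $m$. Let $A$, $B$, $C$ be the multiplicities of $m+2$, $m+1$, $m$ among $\kappa_1,\dots,\kappa_N$. In $\nu$ they become $A-1$, $B+2$, $C-1$. Row $i$ is the last row of length $m+2$ and row $j$ is the first of length $m$. Therefore
\[
n(\nu)-n(\kappa)=j-i=B+1,\qquad
\delta(\nu)-\delta(\kappa)=(A-1)+(C-1)-(2B+1).
\]
By \eqref{e:degc}, the term indexed by $\nu$ has degree at most
\[
2n(\kappa)+\delta(\kappa)+3(B+1)+(A+C-2B-3)=2n(\kappa)+\delta(\kappa)+A+B+C .
\]
Since $\kappa_1-\kappa_N\ge3$, one of the $N$ parts of $\kappa$ lies outside $\{m,m+1,m+2\}$. Hence $A+B+C<N$.
\end{proof}

The sum of all the coefficients is $s_\lambda(1^N)s_\mu(1^N)>0$, so both signs occur. This completes the proof of theorem \ref{t:main}(iii). For $\kappa=(3)$ and $N=2$ we get the term $-q^2\tau^3$, which is the negative term found in \cite[section 5]{AK}.

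\subsection{Comparison with link homology}\label{s:hom}

Let $\lambda,\mu\neq\bullet$ and $N>\ell$. Unless both colors are single columns, $\lambda_1+\mu_1\ge3$ and both signs occur. The substitution \eqref{e:vars} sends distinct monomials to distinct monomials and introduces no signs. So no signed monomial multiple of $Z_{\lambda,\mu}(t^N)$ is the Poincar\'e polynomial of a bigraded vector space.

Now let $(\lambda,\mu)=(1^r,1^s)$. Let ${\rm Fl}_k$ be the manifold of triples of pairwise orthogonal subspaces of $\bC^N$ of dimensions $k$, $r-k$, $s-k$. Its Poincar\'e polynomial in $\bq$ is $\pi_k=\qb N{d-k}\qb{d-k}k\qb{d-2k}{s-k}$. Thus \eqref{e:rs} is a monomial times
\[\sum_kq^k\,\bq^{-2k(d-k)}\,\pi_k .\]
Wang \cite{Wa} proved that the colored $\mathfrak{sl}(N)$ homology of the Hopf link is, up to an overall shift,
\[\bigoplus_kh^{2k}\,\bq^{-2k(d-k)}\,H^*({\rm Fl}_k),\]
where $h$ records the homological degree. The two expressions agree under $h^2=q$.\footnote{That is, $h=(\bq\bt)^{-1}$. Inverting $\bt$ reverses the direction of the homological grading. The factor $\bq^{-1}$ regrades the formula as it is printed in arXiv:2211.08409. It is needed for $\bt=-1$ to give the quantum invariant, as the case $r=s=1$ shows.}
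This proves theorem \ref{t:main}(iv).

If $\mu=\bullet$, the link is an unknot, and (4) fails for $\lambda_1\ge3$ by the same argument. For $\lambda_1=2$ the polynomial is non-negative, and we do not identify it with a particular homology of the unknot.

\section{Amendments and the positivity problem}

\subsection{$q$-Whittaker colors}

Awata and Kanno \cite[section 5]{AK} replace each $s_\lambda$ by $W_\lambda:=P_\lambda(x;\tq,0)$. They checked, for $|\lambda|+|\mu|\le5$, that $L_N(W_\lambda W_\mu)$ is non-negative in two situations:
\begin{itemize}
\item $\tq=q$ and $\mu=1^s$;
\item $\tq=q/t+q^2+p$, with an extra variable $p$, and $\mu$ arbitrary.
\end{itemize}
Both patterns break in the next degree.

\begin{theorem}\label{t:W}
For both of these choices of $\tq$, the polynomial $L_4(W_{(2,1,1)}W_{(1,1)})$ has a negative coefficient. For any $\tq\in\bZ[q^{\pm1},t^{\pm1},p]$, the same is true of $L_{2s}(W_{(2,1^{2s-2})}W_{(1^s)})$ for all large $s$.
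\end{theorem}

\begin{proof}
Let $N=2s$ and $\theta=(2,1^{N-2})$. By \eqref{e:small}, $e_1e_{N-1}-P_\theta$ is a multiple of $e_N$. Hence
\[\cT(e_1e_{N-1})=\tau^{\binom{N-1}2}\big(q\,e_1e_{N-1}+\gamma\,e_N\big)\]
for a scalar $\gamma$. On the other hand, \eqref{e:cmm} gives
\[
L_N(e_1e_{N-1})=\tau^{\binom{N-1}2}e_1(\xi)\,e_{N-1}(\xi_{(1)})
=\tau^{\binom{N-1}2}e_1(\xi)\big(q\,e_{N-1}(\xi)+(1-q)e_N(\xi)\big).
\]
Evaluating the first formula at $\xi$, we find $\gamma=(1-q)[N]$.

By \eqref{e:small} again, $W_\theta=e_1e_{N-1}+(\tq-1)e_N$. In $N$ variables we therefore have
\[
\cT W_\theta=\tau^{\binom{N-1}2}\,e_N\Big(q\sum_{i,j}\frac{x_i}{x_j}+(1-q)[N]+(\tq-1)\tau^{N-1}\Big).
\]
Also $W_{(1^s)}=e_s$, and $L_N(W_\theta e_s)=\tau^{\binom s2}e_s(\xi)\,(\cT W_\theta)(\xi_{(1^s)})$. At the point $\xi_{(1^s)}$,
\[
e_N=q^s\tau^{\binom N2},\qquad
\sum_{i,j}\frac{x_i}{x_j}=[s]\,[s]_t\,\big(2+qt^s+q^{-1}\tau^s\big).
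\]
Let $c(t)$ be the coefficient of $q^1p^0$ in $\tq$. Up to a power of $t$, the coefficient of $q^{s+1}p^0$ in $L_N(W_\theta e_s)$ is then
\begin{equation}\label{e:Wcoef}
\qb{2s}s_t\Big(c(t)-[2s]_t+2t^s[s]_t^2\Big).
\end{equation}

For $s=2$, this is
\[(1+t+2t^2+t^3+t^4)\,\big(c-1-t+t^2+3t^3+2t^4\big).\]
The first choice has $c=1$, and the coefficient of $t$ is $-1$. The second has $c=t^{-1}$, and the coefficient of $t^2$ is $-1$.

As $s\to\infty$, each coefficient of \eqref{e:Wcoef} stabilizes to the corresponding coefficient of
\[\Big(c(t)-\frac1{1-t}\Big)\prod_{i\ge1}\frac1{1-t^i}.\]
This series converges for $0<t<1$. Since $c$ is a Laurent polynomial, its sum is negative near $t=1$. So it has a negative coefficient.
\end{proof}

We do not know whether the choice $\tq=q$ is always non-negative when $\mu=\bullet$ or $\mu=(1)$.

\subsection{Unitriangular deformations}

The functions $W_\lambda$ do not reduce to $s_\lambda$ at $q=t$, so they also change the Euler characteristic. It is more natural to look for colors
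\[F_\lambda=s_\lambda+\sum_{\nu<\lambda}c_{\lambda\nu}(q,t)\,s_\nu,\qquad c_{\lambda\nu}\big|_{q=t}=0 .\]
This class contains the Schur functions, the Macdonald functions, and the functions $T_\lambda\cT^{-1}s_\lambda$ with corrected framing. Every member of it fails, either for the colors $((2),\bullet)$ or for $((2),(2))$.

\begin{theorem}\label{t:nogo}
Let $F=s_{(2)}+c\,s_{(1,1)}$, where $c\in\bQ(q,t)$ is regular and zero along $q=t$. Then there are arbitrarily large $N$ for which $L_N(F)$ and $L_N(F^2)$ are not both non-negative.
\end{theorem}

The proof is given in appendix B.

\subsection{Positivity before the specialization}

There is a positivity statement valid for all colors, provided $-Q$ is kept as a third grading variable. It is a direct consequence of Haiman's theorems, and only the identification with $Z_{\lambda,\mu}$ is ours. The relation between the same geometry and the homology of the torus link $T(d,d)$ is studied in \cite{GH}.

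Consider configurations of $d+k$ points in $\bC^2$ in which each of the last $k$ points equals one of the first $d$. Let $R(d,k)$ be the reduced coordinate ring of this locus. It is bigraded, the two coordinates of each point having weights $q$ and $\tau$, and it carries an action of $S_d\times S_k$. Let $R_k$ be its $S_k$-alternating part. Let $u_1,\dots,u_d$ be the coordinates of weight $q$ of the first $d$ points, and put $\bar R_k:=R_k/(u_1,\dots,u_d)R_k$.

\begin{proposition}
Let $V_\lambda$ be the irreducible representation of $S_{|\lambda|}$ indexed by $\lambda$. As a power series in $q$ and $\tau$,
\[
t^{d/2}Z_{\lambda,\mu}(Q)=\sum_{k,i,j}(-Q)^kq^i\tau^j\,
\dim{\rm Hom}_{S_{|\lambda|}\times S_{|\mu|}}\big(V_\lambda\boxtimes V_\mu,\ (\bar R_k)_{i,j}\big).
\]
\end{proposition}

\begin{proof}
We use two results of Haiman. First, $R(d,k)$ is a free $\bC[u_1,\dots,u_d]$-module \cite[Theorem 4]{H1}. Second, by \cite[Theorem 2.1 and section 3]{H2}, the Frobenius series of $R_k$ is
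\[
\sum_{|\nu|=d}
\frac{e_k\big(\{q^{j-1}\tau^{i-1}\}_{(i,j)\in\nu}\big)\,\widetilde H_\nu}
{\prod_{\square\in\nu}(1-q^{-a}\tau^{l+1})(1-q^{a+1}\tau^{-l})} .
\]
Here $\widetilde H_\nu$ is obtained from $\tau^{n(\nu)}\prod_{\square\in\nu}(1-q^at^{l+1})\,P_\nu$ by the substitution $p_m\mapsto p_m/(1-t^m)$.

The graded direct summand $R_k$ is also free. By the Koszul resolution, the Frobenius series $\mathcal F_k$ of $\bar R_k$ is obtained from the series above by $p_m\mapsto(1-q^m)p_m$. After this substitution, the Hall scalar product of $\widetilde H_\nu$ with $P_\sigma$ is
\[
\tau^{n(\nu)}\prod_{\square\in\nu}(1-q^at^{l+1})\,\langle P_\nu,P_\sigma\rangle_{q,t}
=\delta_{\nu\sigma}\,\tau^{n(\nu)}\prod_{\square\in\nu}(1-q^{a+1}\tau^{-l}).
\]
Hence $\sum_k(-Q)^k\langle\mathcal F_k,P_\nu\rangle$ equals the right side of \eqref{e:ZP}. By linearity we may replace $P_\nu$ by $s_\lambda s_\mu$, and Frobenius reciprocity finishes the proof.
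\end{proof}

Setting $Q=t^N$ thus forms an alternating sum over $k$. Theorem \ref{t:main}(iii) says exactly when all the negative terms of this sum cancel.

\appendix

\section{Symmetric functions}

Unless stated otherwise, the facts below are from \cite[Chapters III and VI]{Mac}.

The function $P_\nu$ is $s_\nu$ plus a combination of the $s_\sigma$ with $\sigma<\nu$. We have $P_{(1^r)}=e_r$, $P_\nu(x;t,t)=s_\nu$, and $P_\nu(x;q,t)=P_\nu(x;q^{-1},\tau)$. The coefficients of $P_\nu$ are regular at $t=0$ and at $q=0$, and $P_\nu(x;0,t)$ is the Hall--Littlewood function. The Kostka--Foulkes polynomials are defined by $s_\sigma=\sum_\nu K_{\sigma\nu}(t)P_\nu(x;0,t)$. For $\nu\le\sigma$, they have degree $n(\nu)-n(\sigma)$. Two small cases are
\begin{equation}\label{e:small}
P_{(2)}=p_2+\frac{(1+q)(1-t)}{1-qt}\,e_2,\qquad
e_1e_{N-1}=P_{(2,1^{N-2})}+\frac{(1-q)(1-t^N)}{(1-t)(1-qt^{N-1})}\,e_N .
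\end{equation}

The evaluation formulas are
\begin{align}
P_\nu\big|_{p_m=\frac{1-u^m}{1-\tau^m}}
&=\prod_{(i,j)\in\nu}\frac{\tau^{i-1}-uq^{1-j}}{1-q^{-a}\tau^{l+1}},\label{e:ev1}\\
P_\nu(\xi)&=\tau^{n(\nu)}\prod_{1\le i<j\le N}\ \prod_{k=0}^{\nu_i-\nu_j-1}
\frac{1-q^{-k}\tau^{j-i+1}}{1-q^{-k}\tau^{j-i}}\qquad(\ell(\nu)\le N).\label{e:ev2}
\end{align}
They also hold with $(q,\tau)$ replaced by $(q^{-1},t)$. The evaluation symmetry and the Cauchy formula are
\begin{gather}
P_\eta(t^\rho)P_\nu(q^\eta t^\rho)=P_\nu(t^\rho)P_\eta(q^\nu t^\rho),\label{e:sym}\\
\sum_\eta\frac{P_\eta(x)P_\eta(y)}{\langle P_\eta,P_\eta\rangle_{q,t}}
=\Pi(x,y):=\exp\sum_{m>0}\frac1m\,\frac{1-t^m}{1-q^m}\,p_m(x)p_m(y).\label{e:cauchy}
\end{gather}
Here the $P_\eta$ are orthogonal, with $\langle P_\eta,P_\eta\rangle_{q,t}=\prod_{\square\in\eta}(1-q^{a+1}t^l)/(1-q^at^{l+1})$.

Let $\nu+I$ be obtained from $\nu$ by adding a box to each row in $I$. In $N$ variables, the Pieri rule reads
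\begin{equation}\label{e:pieri}
e_r\,\frac{P_\nu}{P_\nu(\xi)}=\sum_{|I|=r}A_I(\xi_\nu)\,\frac{P_{\nu+I}}{P_{\nu+I}(\xi)} .
\end{equation}
The coefficient $A_I(\xi_\nu)$, defined in \eqref{e:K}, vanishes when $\nu+I$ is not a partition.

Finally, for $\ell(\nu)\le N$ and any symmetric function $f$,
\begin{equation}\label{e:cmm}
L_N(P_\nu f)=T_\nu\,P_\nu(\xi)\,(\cT f)(\xi_\nu).
\end{equation}
This is the Cherednik--Macdonald--Mehta identity \cite{Ch,EK}. For $f=P_\sigma$ it is equation (2.15) of \cite{IK}, with $(q,t)$ there replaced by $(q^{-1},\tau)$. The general case follows by linearity.

\section{Proof of theorem \ref{t:nogo}}

Suppose that $L_N(F)$ and $L_N(F^2)$ are non-negative for all large $N$. By triangularity we can write
\[\cT F=qG,\qquad G=p_2+(1-t+w)e_2,\qquad w\in\bQ(q,t).\]
At $q=t$ we have $G=s_{(2)}$, that is, $w=t$. Put
\[
E:=e_2(\xi)=\tau\qb N2,\qquad E':=\tau^3\qb{N-1}2,\qquad S:=\tau^2+\dots+\tau^{N-1}.
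\]
For a nonzero Laurent polynomial in $\tau$, we write $\ord$ for its lowest exponent.

\medskip\noindent{\it Step 1: constraints from $L_N(F)$.}
We have
\begin{equation}\label{e:G0}
q^{-1}L_N(F)=G(\xi)=\tau^{N-1}[N]+wE .
\end{equation}
The roots of $\qb N2$ are roots of unity whose order is at least $3$ and divides $N$ or $N-1$. So these monic polynomials have no common factor for three consecutive values of $N$. It follows that $w\in\bZ[q^{\pm1},\tau^{\pm1}]$. Write $w=\sum_jq^jw_j(\tau)$. The condition at $q=t$ becomes
\begin{equation}\label{e:euler}
\sum_j\tau^{-j}w_j=\tau^{-1}.
\end{equation}

Since \eqref{e:G0} is non-negative for large $N$, the lowest coefficient of each nonzero $w_j$ is positive. The lowest terms in \eqref{e:euler} therefore cannot cancel. Hence $\ord w_j\ge j-1$ whenever $w_j\ne0$. Moreover, if $\ord w_0=-1$, then the lowest coefficient of $w_0$ is $1$.

Next put $\tau=1$ in \eqref{e:G0}. From $N+w_0(1)\binom N2\ge0$ we get $w_0(1)\ge0$. If $j\neq0$ and $w_j\ne0$, then $w_jE$ is non-negative and nonzero, so $w_j(1)\ge1$. By \eqref{e:euler}, $\sum_jw_j(1)=1$. Thus $w_j\ne0$ for at most one $j\ne0$. In particular, $w$ contains either no positive power of $q$ or no negative power of $q$.

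\medskip\noindent{\it Step 2: a formula for $L_N(F^2)$.}
By \eqref{e:small}, $G=P_{(2)}+\gamma e_2$ with $(q-\tau)\gamma=(q-\tau)w+q(\tau-t)$. Applying \eqref{e:cmm} to one factor $F=q\cT^{-1}G$, we get
\begin{align*}
\Phi:=q^{-2}L_N(F^2)&=P_{(2)}(\xi)\,G(\xi_{(2)})+\gamma E\,G(\xi_{(1,1)})\\
&=G(\xi)\,G(\xi_{(2)})+\gamma E\,\big(G(\xi_{(1,1)})-G(\xi_{(2)})\big).
\end{align*}
The points $\xi_{(2)}=(q^2,\tau,\tau^2,\dots)$ and $\xi_{(1,1)}=(q,q\tau,\tau^2,\dots)$ differ only in their first two entries. Using $(1-t)S=\tau^{N-1}-\tau$, we find
\begin{align*}
G(\xi_{(2)})&=q^4+q^2(1-t+w)(\tau+S)+\tau^N[N-1]+wE',\\
G(\xi_{(1,1)})-G(\xi_{(2)})&=(1-q)(q-\tau)\big\{q^2+(1+\tau)q+\tau^{N-1}+wS\big\}.
\end{align*}
Therefore
\begin{equation}\label{e:Phi}
\Phi=G(\xi)G(\xi_{(2)})+E\,(1-q)\big\{(q-\tau)w+q(\tau-t)\big\}\big\{q^2+(1+\tau)q+\tau^{N-1}+wS\big\}.
\end{equation}

\medskip\noindent{\it Step 3: $w$ has no positive power of $q$.}
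We take the coefficient of $q^3$ in \eqref{e:Phi}. The first product contributes $w_{-1}E$. The second is
\[
E\,\big\{(w_0+\tau-t)q+(w_{-1}-\tau w_0)+O(q^{-1})\big\}\big\{-q^3-\tau q^2+O(q)\big\},
\]
which contributes $(1-\tau^2-w_{-1})E$. The total is $(1-\tau^2)E$. It has a negative coefficient, a contradiction.

\medskip\noindent{\it Step 4: $w$ has no negative power of $q$.}
The coefficient of $q^1$ in \eqref{e:Phi} is
\begin{equation}\label{e:q1}
(1+\tau)E\,\big\{\tau^{N-1}-\tau^{N-2}+2w_0(\tau^{N-1}-\tau)+w_0^2S\big\}+w_1R,
\end{equation}
where
\[
R:=\tau^N[N-1]E+\tau^{N-1}[N]E'-\tau^NE+2w_0E\,(E'-\tau S).
\]
As $\tau\to0$, we have $E=\tau+O(\tau^2)$, $S=\tau^2+O(\tau^3)$ and $R=O(\tau^{N+1})+w_0\,O(\tau^4)$. By step 1, $w_1=O(1)$. For large $N$, the lowest term of \eqref{e:q1} is as follows.
\begin{itemize}
\item If $w_0=0$, it is $-\tau^{N-1}$.
\item If $w_0$ has lowest term $b\tau^m$ with $m\ge0$, it is $-2b\,\tau^{m+2}$, and $b>0$.
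\item If $w_0$ has lowest term $\tau^{-1}$, it is $(-2+1)\tau=-\tau$.
\end{itemize}
By step 1 there are no other cases. In each of them $\Phi$ has a negative coefficient, and this contradiction proves the theorem. \qed

\end{document}
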